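\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\renewcommand{\d}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\ddk}{\dot\Delta_k}
\newcommand{\da}{\delta\!a}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmq}{Remark}[section]

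\title[High viscosity limit for large data]{The high viscosity limit of the compressible Navier-Stokes equations for large data with critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We let the viscosity tend to infinity in the barotropic compressible Navier-Stokes equations on $\R^d$, $d\geq2$, for data of any size in critical Besov spaces. If the shear viscosity is constant and the pressure is increasing, every datum without vacuum generates a global solution once the viscosity is large. After diffusive rescaling, the density converges to that of the semi-stationary Stokes system, in the critical norm and uniformly in time. This removes the smallness of the density fluctuation from a recent theorem of Danchin. For density-dependent viscosities, the same uniform bounds and convergence hold if and only if the limit solution is global with time-integrable velocity gradient. This condition can fail: for a range of power laws, the limit system breaks down in finite time from smooth data.
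\end{abstract}
\maketitle

This paper deals with the behavior, as $\nu\to\infty$, of the solutions to
$$\left\{\begin{aligned}
&\d_t\rho+\div(\rho u)=0,\\
&\rho(\d_tu+u\cdot\nabla u)+\nu\cA_\rho u+\nabla P(\rho)=0
\end{aligned}\right.\leqno(CNS_\nu)$$
in $\R^d$, $d\geq2$. The density $\rho=1+a$ is positive and tends to $1$ at infinity, and $u$ is the velocity. Writing $Du$ for the Jacobian matrix and taking the divergence of matrices row by row, we have set
$$\cA_\rho u:=-\div(\bS_\rho Du),\qquad \bS_\rho\xi:=\mu(\rho)(\xi+\xi^\top)+\lambda(\rho)(\tr\xi)I.$$
The functions $P,\mu,\lambda$ are smooth on $(0,\infty)$ and normalized by $P(1)=0$ and $P'(1)=\lambda(1)+2\mu(1)=1$. A sound speed $c\neq1$ amounts to a change of time unit, which replaces $\nu$ with $\nu/c$. We assume throughout that, for each compact $\cJ\subset(0,\infty)$, there is $c_\cJ>0$ such that
$$\int\bS_\rho Dz:Dz\geq c_\cJ\|Dz\|_{L^2}^2\quad\text{for all }z\in\cC^\infty_c\text{ and all measurable }\rho:\R^d\to\cJ.\leqno(H)$$
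By integration by parts, this holds if $\mu>0$ is constant and $\lambda+2\mu>0$. It also holds under the physical conditions $\mu>0$ and $2\mu+d\lambda\geq0$.
\smallbreak
Global strong solutions near a constant state were obtained by Matsumura and Nishida \cite{MN}, and in critical spaces by Danchin \cite{D00}. Large oscillations of a \emph{smooth} density are allowed by Huang, Li and Xin \cite{HLX} and by Wang, Wang and Zhang \cite{WWZ}, who build on Hoff's method \cite{Hoff}. For smooth data and large constant viscosities, global existence results may be found in \cite{HPZ,ZDZ}.

The limit $\nu\to\infty$ itself has been considered more recently: by Yu \cite{Yu} for finite energy weak solutions on the torus, and by Danchin for strong solutions, on the line in \cite{D1d} and in higher dimension in \cite{D26}. The latter work is our starting point. It provides convergence rates in $\dot B^{d/2-1}_{2,1}$ when $a_0$ is \emph{small} in $\dot B^{d/2}_{2,1}$. For constant viscosities, it also gives uniform convergence under an additional low frequency assumption. Three questions are left open there (Remarks 1.2 and 1.3). Can the smallness of $a_0$ be dropped? Is the convergence uniform when the viscosities depend on the density? In that case, is the limit equation globally well-posed for large data?

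We answer the first two questions positively and the third one negatively.

\section{Results}

Let $(\ddj)_{j\in\Z}$ be a homogeneous Littlewood-Paley decomposition, as in \cite[Chap. 2]{BCD}. We put
$$n:=d/2,\qquad B^\sigma:=\dot B^\sigma_{2,1}(\R^d),\qquad \|f\|_{B^\sigma}=\sum_j2^{j\sigma}\|\ddj f\|_{L^2},\qquad\cE:=B^{n-1}\cap B^n.$$
The elements of $B^n$ are continuous and vanish at infinity. Density fluctuations will be taken in
$$\cD:=\{a\in\cE:\ 1+a>0\}\quad\text{or}\quad\cD_M:=\{a\in\cD:\ \|a\|_{B^n}+\|(1+a)^{-1}\|_{L^\infty}\leq M\}.$$
By a solution of $(CNS_\nu)$ we mean one such that $\rho>0$, $(a,u)$ is continuous in time with values in $\cE\times B^{n-1}$, and $Du\in L^1_{loc}(B^n)$.

As in \cite{D26}, we use the diffusive rescaling
$$\check a(t,x):=a(\nu t,x),\qquad\check u(t,x):=\nu u(\nu t,x).$$
It puts a factor $\nu^{-2}$ in front of the inertial terms. The expected limit of $(\check a,\check u)$ is thus a solution $(b,v)$ of the semi-stationary Stokes system
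$$\d_tq+\div(qv)=0,\qquad\cA_qv+\nabla P(q)=0,\qquad q=1+b.\leqno(S)$$
We shall see that each $b_0\in\cD$ generates a unique maximal solution with $q>0$, $b\in\cC([0,T^*);\cE)$ and $v,Dv\in\cC([0,T^*);B^n)$. Let
$$\cG_M:=\Bigl\{b_0\in\cD_M:\ T^*=\infty\ \text{ and }\int_0^\infty\|Dv\|_{B^n}\,dt\leq M\Bigr\}.$$
We call $b_0$ \emph{relaxing} if it belongs to some $\cG_M$. To measure rates of convergence, we take
\begin{equation}\label{eq:alpha}
\alpha\in[0,1]\ \text{ if }d\geq3,\qquad\alpha\in[0,1)\ \text{ if }d=2,
\end{equation}
and set
$$\Theta_\nu(f):=\sum_j\min\bigl(1,(\nu2^j)^{-\alpha}\bigr)2^{j(n-1)}\|\ddj f\|_{L^2}.$$
Then $\Theta_\nu(f)\leq\nu^{-\alpha}\|f\|_{B^{n-1-\alpha}}$. Moreover, if $\alpha>0$, then $\Theta_\nu(f)\to0$ for every $f\in B^{n-1}$.

\begin{thm}\label{thm:main}
For every $M\geq1$ there is $\eta_0=\eta_0(M,d,P,\mu,\lambda)>0$ with the following property. Let $b_0\in\cG_M$ generate the solution $(b,v)$ of $(S)$, and let $\nu>0$, $a_0\in\cD$ and $u_0\in B^{n-1}$ satisfy
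\begin{equation}\label{eq:eta}
\eta:=\|a_0-b_0\|_{B^n}+\nu^{-1}\|(a_0,u_0)\|_{B^{n-1}}\leq\eta_0.
\end{equation}
Then $(CNS_\nu)$ has a unique global solution, and the following holds.
\begin{enumerate}
\item For all $s\in(-n,n-1]$, with time norms taken over $\R_+$,
\begin{gather}
\|a\|_{L^\infty(B^n)}+\|\rho^{-1}\|_{L^\infty(L^\infty)}+\nu^{-1/2}\|a\|_{L^2(B^n)}+\|Du\|_{L^1(B^n)}\leq C,\label{eq:crit}\\
\|(a,u)\|_{L^\infty(B^s)}+\nu^{1/2}\|u\|_{L^2(B^{s+1})}\leq C\|(a_0,u_0)\|_{B^s}.\label{eq:lower}
\end{gather}
\item For $\alpha$ as in \eqref{eq:alpha}, $p:=2/(1+\alpha)$ and all $t\geq0$,
\begin{gather}
\|(\check a-b)(t)\|_{B^{n-1}}+\int_t^{t+1}\!\|\check u-v\|_{B^n}\leq C\bigl(e^{-t/2}\|a_0-b_0\|_{B^{n-1}}+\Theta_\nu(a_0,u_0)\bigr),\label{eq:rate1}\\
\|\check u-v\|_{L^p(B^n)}\leq C\bigl(\|a_0-b_0\|_{B^{n-1}}+\nu^{-\alpha}\|(a_0,b_0,u_0)\|_{B^{n-1-\alpha}}\bigr).\label{eq:rate2}
\end{gather}
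These two inequalities remain true if $b_0$ and $(b,v)$ are replaced with any other element of $\cG_M$ and the solution it generates.
\item Let $\nu\to\infty$, with data such that $a_0^\nu\to b_0$ in $\cE$ and $\nu^{-1}\|u_0^\nu\|_{B^{n-1}}+\Theta_\nu(u^\nu_0)\to0$ for some $\alpha>0$ as in \eqref{eq:alpha}. This is the case for $a_0^\nu=b_0$ and any fixed $u_0\in B^{n-1}$. Then
\begin{equation}\label{eq:conv}
\|\check a^\nu-b\|_{L^\infty(\R_+;\cE)}+\|D\check u^\nu-Dv\|_{L^1(\R_+;B^n)}\to0.
\end{equation}
In particular, $\check a^\nu\to b$ uniformly on $\R_+\times\R^d$.
\end{enumerate}
The constants $C$ depend only on $M,d,P,\mu,\lambda$, and on $s$ or $\alpha$.

Conversely, fix $a_0\in\cD$ and $u_0\in B^{n-1}$. If, along a sequence $\nu\to\infty$, the solutions of $(CNS_\nu)$ are global and $\|Du\|_{L^1(\R_+;B^n)}$ is bounded, then $a_0$ is relaxing.
\end{thm}

It remains to decide which densities are relaxing.

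\begin{thm}\label{thm:limit}
\begin{enumerate}
\item Assume that $\mu$ is constant. Then $b_0\in\cD$ is relaxing if and only if $1$ is the only zero of $P$ in $[\inf q_0,\sup q_0]$, where $q_0=1+b_0$. If $q_0$ takes its values in a compact interval $\cJ\subset(0,\infty)$ in which $1$ is the only zero of $P$, then $b_0\in\cG_M$ with $M$ depending only on $\cJ$, on a bound for $\|b_0\|_{B^n}$, and on $d,P,\mu,\lambda$.
\item Let $\gamma>\beta>1+1/d$ and
\begin{equation}\label{eq:power}
2\mu(\rho)=\frac{\rho^\beta}\beta,\qquad\lambda(\rho)=\Bigl(1-\frac1\beta\Bigr)\rho^\beta,\qquad P(\rho)=\frac{\rho^\gamma-1}\gamma\cdotp
\end{equation}
There are radial data $b_0\in\cD\cap\cC_c^\infty$ for which $T^*$ is finite, and as small as we please.
\end{enumerate}
\end{thm}

Taking $b_0=a_0$ in Theorem \ref{thm:main}, we obtain the large data version of \cite[Theorem 1.1]{D26}.

\begin{cor}
Assume that $\mu$ is constant and that $P$ vanishes only at $1$, for instance that $P$ is increasing. For every $M$ there is $C_M$ such that, if $a_0\in\cD_M$ and
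$$\nu\geq C_M\|(a_0,u_0)\|_{B^{n-1}},$$
then $(CNS_\nu)$ has a unique global solution, which satisfies \eqref{eq:crit}--\eqref{eq:rate2} with $b_0=a_0$. For fixed data, \eqref{eq:conv} holds.
\end{cor}

\begin{rmq}
For any viscosity laws, data that are small in $B^n$ are relaxing (Proposition \ref{p:S}). For such data, $\mu(1)>0$ suffices: one can enforce $(H)$ by modifying $\mu$ and $\lambda$ away from $1$. Thus \eqref{eq:conv} improves on \cite{D26} for small data too. It holds in the critical norm, in Eulerian variables, for variable viscosities, and with no extra low frequency assumption.
\end{rmq}

\begin{rmq}\label{r:sharp}
For $d\geq3$ and data that also lie in $B^{n-2}$, \eqref{eq:rate1} gives the rate $\nu^{-1}$. It cannot be improved, even for Schwartz data: if $a_0=b_0=0$ and $\div u_0\neq0$, then $\liminf_{\nu\to\infty}\nu\|\check a-b\|_{L^\infty(B^{n-1})}>0$.
\end{rmq}

\begin{rmq}
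We do not treat the endpoint $\alpha=1$ in dimension two. Nor do we know whether $(S)$ can break down when the viscosities are bounded from above and below: the laws \eqref{eq:power} degenerate at vacuum.
\end{rmq}

\subsection*{Notation}
We write $A\lesssim B$ for $A\leq CB$, where $C$ has the dependence stated in Theorem \ref{thm:main}. Constants that depend in addition on a time $T$, in a nondecreasing way, are denoted by $C_T$. The norm of $L^r(0,T;X)$ is $\|\cdot\|_{L^r_T(X)}$.

\section{The proof of the main theorem}

The limit flow makes a relaxing density small after a time that depends only on $M$. We show that the Navier-Stokes flow stays close to it until then, after which the small data theory applies. The comparison is made in Lagrangian coordinates, where no derivative is lost. It requires elliptic and parabolic estimates whose constants depend on large coefficients only through their critical norm. The rates are derived last, from a control of lower order norms.

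The change of unknowns
\begin{equation}\label{eq:scale}
(a,u)\mapsto(a,u)(\nu t,\nu x),\qquad(b,v)\mapsto(b,\nu^{-1}v)(t,\nu x)
\end{equation}
turns $(CNS_\nu)$ into $(CNS_1)$ and preserves $(S)$. We have $\|f(\nu\cdot)\|_{B^\sigma}\simeq\nu^{\sigma-n}\|f\|_{B^\sigma}$ and $\Theta_1(f(\nu\cdot))\simeq\nu^{-1}\Theta_\nu(f)$, so that $M$ and $\eta$ change only by harmless factors. Hence \emph{we take $\nu=1$ unless otherwise stated}.

\subsection{Tools}

We use two known results on $(CNS_1)$. First, any $(a_0,u_0)\in\cD\times B^{n-1}$ generates a unique local solution. This is \cite[Theorem 2]{D14}; the $B^{n-1}$ regularity of $a$ follows from the mass equation, and only the values of the laws on a compact interval matter. Second, by \cite{D00} and, for variable viscosities, \cite[Theorem 1.1]{DX}, there are $\eps_0,C_0>0$ such that if $\eps:=\|a_0\|_{B^n}+\|(a_0,u_0)\|_{B^{n-1}}\leq\eps_0$, then the solution is global and
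\begin{equation}\label{eq:small}
\|a\|_{L^\infty(B^n)}+\|(a,u)\|_{L^\infty(B^{n-1})\cap L^2(B^n)}+\|Du\|_{L^1(B^n)}\leq C_0\eps.
\end{equation}

Fix $s\in(-n,n-1]$. A positive sequence $m$ is \emph{admissible} if $2^s\leq m_{j+1}/m_j\leq2^n$, and we then set $\|f\|_{B_m}:=\sum_jm_j\|\ddj f\|_{L^2}$. Since $m_j\leq m_k(2^{(j-k)s}+2^{(j-k)n})$, a linear estimate that holds in $B^s$ and in $B^n$ also holds in $B_m$, uniformly in $m$: apply it to each block $\ddk f$. The product and commutator estimates of \cite[Chap. 2]{BCD} therefore give
$$\|fg\|_{B_m}\lesssim\|f\|_{B^n}\|g\|_{B_m},\qquad\sum_jm_j\|[u\cdot\nabla,\ddj]f\|_{L^2}\lesssim\|Du\|_{B^n}\|f\|_{B_m}.$$
As $B^n$ is stable by left composition, $\|F(f)-F(g)\|_{B_m}\lesssim\|f-g\|_{B_m}$ whenever $f,g$ are bounded in $B^n$ and take values in a compact set near which $F$ is smooth. Next, if $\d_tf+u\cdot\nabla f+f=g$, an energy estimate on each block yields
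\begin{equation}\label{eq:transport}
\|f(t)\|_{B_m}\leq e^{-t}\|f(0)\|_{B_m}+\int_0^te^{\tau-t}\bigl(\|g\|_{B_m}+C\|Du\|_{B^n}\|f\|_{B_m}\bigr)d\tau.
\end{equation}
Here the norms of $f(t)$, $f(0)$ and $g$ may be simultaneously restricted to any set of indices $j$. There is a similar inequality without damping.

The letter $\omega$ will always denote a positive sequence with
$$2^s\leq\omega_{j+1}/\omega_j\leq2^{n-1}.$$
We write $B^k_\omega$ for the norm with weight $2^{jk}\omega_j$, and $B^*_\omega$ for the one with weight $\min(1,2^j)\omega_j$. The weights of $B^0_\omega$, $B^1_\omega$ and $B^*_\omega$ are admissible. In proofs we may assume that $\omega_j\leq L2^{j(n-1)}$ for some $L$, so that the quantities to be absorbed are finite. Indeed, our constants do not depend on $\omega$, so one can use $\min(\omega_j,L2^{j(n-1)})$ and let $L\to\infty$.

We shall also use the following \emph{duality argument}. If an operator $\cT$ on $L^2$ and its adjoint are both bounded for the norm of $B^n$, then $\|\ddj\cT\ddk\|_{L^2\to L^2}\lesssim2^{-n|j-k|}$. Hence $\cT$ is bounded on $B^\sigma$ for all $\sigma\in(-n,n]$, and thus on $B_m$.
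\smallbreak
Let $\cU_M$ be the set of Jacobian matrices $G=DX$ of $\cC^1$ maps such that $\det G\geq1/M$ and $\|G-I\|_{B^n}\leq M$. By Hadamard's theorem, such maps are bi-Lipschitz diffeomorphisms. The next lemma is a quantitative form of the composition results in the appendix of \cite{D14}.

\begin{lem}\label{l:compo}
If $DX\in\cU_M$, then $\|f\circ X^{\pm1}\|_{B_m}\lesssim\|f\|_{B_m}$. If, moreover, $\|DX-DY\|_{B^n}$ is small enough, then
\begin{equation}\label{eq:XY}
\|f\circ X-f\circ Y\|_{B_m}\lesssim\|X-Y\|_{B^n}\|Df\|_{B_m}.
\end{equation}
\end{lem}
\begin{proof}
Both compositions are bounded for the $L^2$ and $\dot H^1$ norms, hence for the $B^\sigma$ norm if $0<\sigma<1$. The formulas $D(f\circ X)=(Df\circ X)G$ and $D(f\circ X^{-1})=(Df\,G^{-1})\circ X^{-1}$ allow us to pass from $\sigma\in(0,n]$ to $\sigma+1$. By iteration and interpolation we reach $\sigma=n$. The adjoints are $g\mapsto(g/\det G)\circ X^{-1}$ and $g\mapsto(\det G)\,g\circ X$, so the duality argument applies. For \eqref{eq:XY}, integrate $(Df\circ X_\theta)(X-Y)$ over $\theta\in[0,1]$, where $X_\theta=Y+\theta(X-Y)$.
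\end{proof}

By density, it follows that $f\circ X^{\pm1}\in B^\sigma$, $\sigma\in\{n-1,n\}$, depends continuously on $f\in B^\sigma$ and on $X-\mathrm{id}$ in the norm of $B^n\cap B^{n+1}$.

\subsection{Linear estimates with large coefficients}

Consider a field $\bA=\bA_\infty+\bA'$ of symmetric linear maps on $d\times d$ matrices, with $\bA_\infty$ constant and
\begin{equation}\label{eq:A}
|\bA_\infty|+\|\bA'\|_{B^n}\leq M,\qquad\int\bA Dz:Dz\geq M^{-1}\|Dz\|_{L^2}^2\quad\text{for all }z\in\cC_c^\infty.
\end{equation}
For $F\in L^2$, the Lax-Milgram theorem provides a unique Jacobian matrix $\cT_\bA F\in L^2$ such that $\div(\bA\cT_\bA F-F)=0$. The operator $\cT_\bA$ is self-adjoint.

\begin{lem}\label{l:ell}
The operator $\cT_\bA$ extends to $B^\sigma$ for $\sigma\in(-n,n]$, and $\|\cT_\bA F\|_{B_m}\lesssim\|F\|_{B_m}$. For $F\in B^\sigma$, $g=\cT_\bA F$ is the only Jacobian matrix in $B^\sigma$ with $\div(\bA g-F)=0$.
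\end{lem}
\begin{proof}
Let $F\in L^2\cap B^n$ and $g=\cT_\bA F$. We use the sharp cut-offs $g^{<R}=1_{|D|<R}\,g$, $g^{\geq R}=g-g^{<R}$ and $g_j=1_{2^j\leq|D|<2^{j+1}}\,g$. They preserve Jacobian matrices and define equivalent Besov norms. Testing the equation with $g^{\geq R}$ gives
\begin{equation}\label{eq:test}
M^{-1}\|g^{\geq R}\|_{L^2}\leq\|F^{\geq R}\|_{L^2}+\sum_l\|(\bA'_l\,g^{<R})^{\geq R}\|_{L^2}.
\end{equation}
Put $c_l=2^{ln}\|\bA'_l\|_{L^2}$ and $S_j=\sum_{k<j}2^{kn}\|g_k\|_{L^2}$. Since $g\in L^2$, $S_j$ is finite and tends to $0$ as $j\to-\infty$.

Take $R\in[2^{j-1},2^j]$. If $l>j-4$, the $l$-th term of \eqref{eq:test} is at most $\|\bA_l'\|_{L^2}\|g^{<R}\|_{L^\infty}\lesssim2^{-ln}c_lS_j$. If $l\leq j-4$, it is at most $Cc_l\|1_{R-2^{l+1}\leq|D|<R}\,g\|_{L^2}$. By the Cauchy-Schwarz inequality and Fubini's theorem, the mean of the latter quantity over $R\in[2^{j-1},2^j]$ is bounded by
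$$Cc_l2^{(l-j)/2}\bigl(\|g_{j-2}\|_{L^2}+\|g_{j-1}\|_{L^2}\bigr)\lesssim c_l2^{(l-j)/2}2^{-jn}S_j.$$
Averaging \eqref{eq:test} over $R$ therefore yields
$$S_{j+1}-S_j\lesssim2^{jn}\|F^{\geq2^{j-1}}\|_{L^2}+\tilde c_jS_j,\qquad\tilde c_j:=\sum_l2^{-|j-l|/2}c_l.$$
As $\sum_j\tilde c_j\lesssim M$, the discrete Gronwall lemma gives $\|g\|_{B^n}\lesssim\|F\|_{B^n}$. The other bounds follow from the duality argument.

Finally, $\cT_\bA(\bA g)=g$ for Jacobian matrices $g$, and $\cT_\bA F=0$ if $\div F=0$. Both identities extend from $L^2$ to $B^\sigma$ by spectral truncation, whence uniqueness.
\end{proof}

In the parabolic case, we describe Besov norms by means of the operator itself. This idea was used by H. Xu \cite{Xu1,Xu2} for Stokes and Lam\'e systems with a rough density; elliptic estimates akin to Lemma \ref{l:ell} also appear in \cite{Xu1}.

\begin{lem}\label{l:par}
Let $\rho_0-1\in\cD_M$. Let $\bA(t)$ satisfy \eqref{eq:A} on $[0,T]$, with $\|\d_t\bA\|_{L^1_T(B^n)}\leq M$. If $z\in\cC([0,T];B^{n-1})$, $Dz\in L^1_T(B^n)$ and
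$$\rho_0\d_tz-\div(\bA Dz)=g\in L^1_T(B^{n-1}),$$
then
$$\|z\|_{L^\infty_T(B^0_\omega)}+\|Dz\|_{L^1_T(B^1_\omega)}\lesssim\|z(0)\|_{B^0_\omega}+\|g\|_{L^1_T(B^0_\omega)}.$$
\end{lem}
\begin{proof}
Suppose first that $\bA$ does not depend on time. Let $L=-\rho_0^{-1}\div(\bA D\,\cdot)$ be the positive, injective, self-adjoint operator on $L^2(\rho_0dy)$ with form domain $H^1$. Lemma \ref{l:ell} and the product law give
\begin{equation}\label{eq:L}
\|Lf\|_{B^\sigma}\simeq\|Df\|_{B^{\sigma+1}}\ \ (-n<\sigma\leq n-1),\qquad\|Lf\|_{B^0_\omega}\simeq\|Df\|_{B^1_\omega}.
\end{equation}
Let $\Lambda_k=1_{[4^k,4^{k+1})}(L)$. We claim that, with a constant depending on $\sigma$,
\begin{equation}\label{eq:Bern}
\|\Lambda_k\|_{L^2\to B^\sigma}\lesssim2^{k\sigma}\quad\text{for }|\sigma|<n.
\end{equation}
If $f=\Lambda_kf$, then $\|Df\|_{L^2}\lesssim2^k\|f\|_{L^2}$ and $\|\rho_0f\|_{\dot H^{-1}}\lesssim\|DL^{-1}f\|_{L^2}\lesssim2^{-k}\|f\|_{L^2}$. By interpolation and the product law, the exponents for which the bound in \eqref{eq:Bern} holds form an interval containing $(-1,1)$. The operators $L^{\pm1}$ preserve the range of $\Lambda_k$, on which their norms are $O(4^{\pm k})$. By \eqref{eq:L}, the bounds for $\sigma$ and for $\sigma+2$ are thus equivalent when $-n<\sigma\leq n-1$. The claim follows by iteration.

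The adjoint of $\Lambda_k$ in $L^2(dy)$ is $\rho_0\Lambda_k\rho_0^{-1}$, which satisfies \eqref{eq:Bern} as well. So $\ddj\Lambda_k$ and $\Lambda_k\ddj$ have norm $O(2^{-\sigma|j-k|})$ on $L^2$ for every $\sigma<n$. Consequently, $\Lambda_k$ extends to a map from $B^{n-1}$ to $L^2$, and
$$\|f\|_{B^0_\omega}\simeq\sum_k\omega_k\|\Lambda_kf\|_{L^2}.$$
By spectral truncation of $z$ and \eqref{eq:L}, we have $\Lambda_kLz=L\Lambda_kz$. Hence $z_k=\Lambda_kz$ solves $\d_tz_k+Lz_k=\Lambda_k(g/\rho_0)$ in $L^2$, and
$$\|z_k\|_{L^\infty_T(L^2)}+\|Lz_k\|_{L^1_T(L^2)}\lesssim\|z_k(0)\|_{L^2}+\|\Lambda_k(g/\rho_0)\|_{L^1_T(L^2)}.$$
Multiplying by $\omega_k$, summing and using \eqref{eq:L} gives the result.

In general, split $[0,T]$ into at most $1+M/\eps$ intervals $[t_i,t_{i+1}]$ on which $\bA$ varies by at most $\eps$ in $B^n$. On each of them, the extra source $\div((\bA-\bA(t_i))Dz)$ is absorbed if $\eps$ is small.
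\end{proof}

\subsection{Lagrangian coordinates and the limit system}

Let $(a,u)$ solve $(CNS_1)$ or $(S)$ on $[0,T]$, with
\begin{equation}\label{eq:M}
a_0\in\cD_M\quad\text{and}\quad\|Du\|_{L^1_T(B^n)}\leq M.
\end{equation}
Let $X$ be the flow of $u$, $G=DX$ and $\bar f=f\circ X$. The matrix $\Gamma=D(X^{-1})$ solves $\d_t\Gamma+u\cdot\nabla\Gamma=-\Gamma Du$. Transport estimates for $a$ and $\Gamma-I$, followed by Lemma \ref{l:compo} for $X^{-1}$, give
\begin{equation}\label{eq:M'}
a(t)\in\cD_{M'},\qquad G(t)\in\cU_{M'},\qquad\|D\bar u\|_{L^1_T(B^n)}\leq M',
\end{equation}
where $M'$ depends on $M$ but not on $T$. Conversely, the last two conditions bound $\|Du\|_{L^1_T(B^n)}$, because $Du\circ X=D\bar u\,G^{-1}$.

With $J=\det G$, we have $\bar\rho=\rho_0/J$. Define
$$\bA[G,a_0]\xi:=J\,\bS_{\rho_0/J}(\xi G^{-1})\,G^{-\top},\qquad\Pi[G,a_0]:=JP(\rho_0/J)\,G^{-\top}.$$
As in \cite{D14}, System $(CNS_1)$ becomes
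\begin{equation}\label{eq:lag}
\d_tG=D\bar u,\qquad\rho_0\d_t\bar u=\div\bigl(\bA[G,a_0]D\bar u-\Pi[G,a_0]\bigr).
\end{equation}
For $(G,a_0)\in\cU_M\times\cD_M$, the field $\bA[G,a_0]$ is symmetric and satisfies \eqref{eq:A} with a larger $M$. Its coercivity is just $(H)$ after a change of variables. We may thus set
$$\Phi(G,a_0):=\cT_{\bA[G,a_0]}\Pi[G,a_0].$$
For two sets of arguments, we have $\Phi_1-\Phi_2=\cT_{\bA_1}\bigl(\Pi_1-\Pi_2+(\bA_2-\bA_1)\Phi_2\bigr)$, and $\Phi_2$ is bounded in $B^n$. Hence, on $\cU_M\times\cD_M$,
\begin{equation}\label{eq:Phi}
\|\Phi(G,a_0)-\Phi(H,b_0)\|_{B_m}\lesssim\|G-H\|_{B_m}+\|a_0-b_0\|_{B_m},\qquad\Phi(I,0)=0.
\end{equation}

For $a\in\cD$, let $\cV(a)\in B^n$ be defined by $D\cV(a)=\Phi(I,a)$, so that $\cA_\rho\cV(a)+\nabla P(\rho)=0$. By a change of variables and uniqueness, $\Phi(G(t),a_0)=D(\cV(a(t))\circ X(t))$. We split $\cV$ into its linear part and a remainder:
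$$\cV(a)=-\nabla(-\Delta)^{-1}a+\cR(a),\qquad D\cR(a)=\cT_{\bS_1}\bigl((P(\rho)-a)I+(\bS_1-\bS_\rho)D\cV(a)\bigr).$$
This formula and \eqref{eq:Phi} give, for $a,b\in\cD_M$,
\begin{equation}\label{eq:V}
\begin{aligned}
\|D\cV(a)-D\cV(b)\|_{B_m}&\lesssim\|a-b\|_{B_m},\\
\|D\cR(a)-D\cR(b)\|_{B_m}&\lesssim\|(a,b)\|_{B^n}\|a-b\|_{B_m}.
\end{aligned}
\end{equation}
For a solution $(b,v)$ of $(S)$, we denote the flow by $Y$, and put $H=DY$, $\bar b=b\circ Y$ and $\bar v=v\circ Y$.

\begin{prop}\label{p:S}
Each $b_0\in\cD$ generates a unique maximal solution of $(S)$. If $T^*<\infty$, then $\int_0^{T^*}\|Dv\|_{B^n}=\infty$. Data that are small enough in $B^n$ belong to $\cG_2$. Finally, if $b_0\in\cG_M$, then
\begin{equation}\label{eq:decay}
\|b(t)\|_{B_m}+\|Dv(t)\|_{B_m}\lesssim e^{-t}\|b_0\|_{B_m}.
\end{equation}
\end{prop}
\begin{proof}
System $(S)$ is equivalent to
\begin{equation}\label{eq:ODE}
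\d_tH=\Phi(H,b_0),\qquad H(0)=I.
\end{equation}
This is an ordinary differential equation for $H-I$ in the space of Jacobian matrices with entries in $\cE$. By \eqref{eq:Phi}, its right-hand side is Lipschitz on each $\cU_M$. Together with \eqref{eq:M'}, this gives the first two assertions.

We have $\d_tb+v\cdot\nabla b+b=-b\div v-\div\cR(b)$. As long as $b$ stays in $\cD_{M'}$, \eqref{eq:transport} and \eqref{eq:V} imply
\begin{equation}\label{eq:bexp}
\|b(t)\|_{B_m}\leq\|b(t')\|_{B_m}\exp\Bigl(t'-t+C\int_{t'}^t\|b\|_{B^n}\Bigr),\qquad t'\leq t.
\end{equation}
By a bootstrap argument, once $\|b\|_{B^n}$ is small it decays at least like $e^{-t/2}$. This settles the case of small data.

Let $b_0\in\cG_M$. Since $\nabla P(q)=\div(\bS_qDv)$, we have $\int_0^\infty\|P(q)\|_{B^n}\lesssim1$. Given $\eps>0$, there is thus $t'\lesssim\eps^{-1}$ with $\|P(q(t'))\|_{B^n}\leq\eps$. The range of $q(t')$ is an interval whose closure contains $1$. If $\eps$ is small, it must therefore lie in a neighborhood of $1$ on which $P$ is a diffeomorphism, and $\|b(t')\|_{B^n}\lesssim\eps$. It follows that $\int_0^\infty\|b\|_{B^n}\lesssim1$, and \eqref{eq:bexp} yields \eqref{eq:decay}.
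\end{proof}

\subsection{Estimates on bounded time intervals}

The distance of a solution of $(CNS_1)$ from the Stokes regime is measured by the effective velocity
$$w:=u-\cV(a),\qquad\text{for which}\qquad D\bar w=D\bar u-\Phi(G,a_0).$$
It originates in the works of Hoff \cite{Hoff}, Lions \cite{PLL} and Haspot \cite{Haspot}. The present form is that of \cite{D26}.

\begin{prop}\label{p:finite}
A solution of $(CNS_1)$ on $[0,T]$ that fulfills \eqref{eq:M} satisfies
$$\|(a,u)\|_{L^\infty_T(B^0_\omega)}+\|D\bar w\|_{L^1_T(B^0_\omega)}+\|(D\bar w,Dw)\|_{L^1_T(B^1_\omega)}\leq C_T\|(a_0,u_0)\|_{B^0_\omega}.$$
\end{prop}
\begin{proof}
Split $V:=\cV(a)\circ X$ into $V^\flat=\sum_{j\leq0}\ddj V$ and $V^\sharp=V-V^\flat$. Since $DV=\Phi(G,a_0)$, \eqref{eq:lag} shows that $z:=\bar u-V^\sharp$ solves
$$\rho_0\d_tz-\div(\bA Dz)=g:=-\rho_0\d_tV^\sharp-\div(\bA DV^\flat),\qquad\bA=\bA[G,a_0].$$
By \eqref{eq:Phi}, applied in the second case to increments in time,
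$$\|DV\|_{B^0_\omega}\lesssim\|(a_0,G-I)\|_{B^0_\omega},\qquad\|\d_tDV\|_{B^0_\omega}\lesssim\|\d_tG\|_{B^0_\omega}\lesssim\|(Dz,DV)\|_{B^0_\omega}.$$
Owing to the frequency cut-offs, $\|V^\sharp\|_{B^0_\omega}+\|DV^\flat\|_{B^1_\omega}\lesssim\|DV\|_{B^0_\omega}$ and $\|\d_tV^\sharp\|_{B^0_\omega}\lesssim\|\d_tDV\|_{B^0_\omega}$. Hence, for all $\eps>0$,
$$\|(g,\d_tG)\|_{B^0_\omega}\lesssim\eps\|Dz\|_{B^1_\omega}+\eps^{-1}\|z\|_{B^0_\omega}+\|(a_0,G-I)\|_{B^0_\omega}.$$
Lemma \ref{l:par} applies, thanks to \eqref{eq:M'}. Taking $\eps$ small, we find that
$$Z(t):=\|(z,G-I)\|_{L^\infty_t(B^0_\omega)}+\|Dz\|_{L^1_t(B^1_\omega)}\lesssim(1+t)\|(a_0,u_0)\|_{B^0_\omega}+\int_0^tZ.$$
Gronwall's lemma bounds $Z(T)$. We conclude by Lemma \ref{l:compo}, since $\bar u=z+V^\sharp$, $\bar w=z-V^\flat$ and $\bar a=(a_0+1-J)/J$.
\end{proof}

\begin{prop}\label{p:compare}
Let $(b,v)$ solve $(S)$ on $[0,T]$, with $b_0\in\cD_M$ and $\|Dv\|_{L^1_T(B^n)}\leq M$. If the number $\eta$ of \eqref{eq:eta} is small enough in terms of $M$ and $T$, then the solution of $(CNS_1)$ exists on $[0,T]$ and satisfies \eqref{eq:M'} with $M'$ independent of $T$. Moreover,
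\begin{align}
\|D\bar u-D\bar v\|_{L^1_T(B^n)}+\|(G-H,\bar a-\bar b)\|_{L^\infty_T(B^n)}+\|(a,u)\|_{L^\infty_T(B^{n-1})}&\leq C_T\eta,\label{eq:comp1}\\
\|G-H\|_{L^\infty_T(B^{n-1})}\leq C_T\bigl(\|a_0-b_0\|_{B^{n-1}}&+\Theta_1(a_0,u_0)\bigr).\label{eq:comp2}
\end{align}
\end{prop}
\begin{proof}
Let $T_1$ be the supremum of the times $t\leq T$ such that the solution exists on $[0,t]$ and $\|D\bar u-D\bar v\|_{L^1_t(B^n)}\leq\eps_1$. If $\eps_1$ and $\eta$ are small in terms of $M$, then \eqref{eq:M'} and \eqref{eq:M} hold up to $T_1$ with constants that depend only on $M$. By \eqref{eq:ODE},
\begin{equation}\label{eq:GH}
\d_t(G-H)=D\bar u-D\bar v=\Phi(G,a_0)-\Phi(H,b_0)+D\bar w.
\end{equation}
Proposition \ref{p:finite} with $\omega_j=2^{j(n-1)}$ bounds $D\bar w$ in $L^1(B^n)$, and $(a,u)$ in $L^\infty(B^{n-1})$, by $C_T\eta$. So \eqref{eq:Phi} and Gronwall's lemma give \eqref{eq:comp1} on $[0,T_1)$.

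By \eqref{eq:lag}, $\d_t\bar u\in L^1(0,T_1;B^{n-1})$ and $\d_tG\in L^1(0,T_1;\cE)$. Hence $(a,u)(t)$ has a limit in $\cD\times B^{n-1}$ as $t\to T_1$, and the local existence theorem continues the solution beyond $T_1$. If $C_T\eta<\eps_1$, this forces $T_1=T$.

Finally, take $s=n-1-\alpha$ and $\omega_j=\min(2^{j(n-1)},2^{js})$. Then $\|\cdot\|_{B^0_\omega}=\Theta_1$ and $2^{j(n-1)}\leq(1+2^j)\omega_j$. Thus $\|D\bar w\|_{L^1_T(B^{n-1})}\leq C_T\Theta_1(a_0,u_0)$, and \eqref{eq:comp2} follows from \eqref{eq:GH} in the same way.
\end{proof}

\subsection{Global existence and convergence in the critical norm}

Let $b_0\in\cG_M$. By \eqref{eq:decay}, \eqref{eq:comp1} and Lemma \ref{l:compo},
$$\|a(T)\|_{B^n}+\|(a,u)(T)\|_{B^{n-1}}\leq Ce^{-T}+C_T\eta,$$
with $C$ independent of $T$. Choose first $T=T(M)$, then $\eta_0$, so that the right-hand side is at most $\eps_0$. Applying \eqref{eq:small} from time $T$ proves global existence and \eqref{eq:crit}. In the same way, for every larger $T$ and for $\eta$ small in terms of $T$,
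\begin{equation}\label{eq:tail}
\sup_{t\geq T}\|(a,b)(t)\|_{B^n}+\int_T^\infty\|(Du,Dv)\|_{B^n}\leq Ce^{-T}+C_T\eta.
\end{equation}

Now let $\nu\to\infty$ with data as in item (3), assuming for the moment only that $b_0\in\cD$. Then $\eta\to0$ and $\Theta_\nu(a_0^\nu,u_0^\nu)\to0$. Fix $T<T^*$, and let $X^\nu$ be the flow of $\check u^\nu$. Undoing the spatial dilation \eqref{eq:scale} in \eqref{eq:comp1} and \eqref{eq:comp2}, we get
$$\|(X^\nu-Y,\,DX^\nu-DY,\,\check a^\nu\circ X^\nu-b\circ Y)\|_{L^\infty_T(B^n)}+\|D\check u^\nu\circ X^\nu-Dv\circ Y\|_{L^1_T(B^n)}\to0.$$
The functions $b(t)$ and $Dv(t)$, $t\leq T$, range over a compact subset of $B^n$ that does not depend on $\nu$. By spectral truncation and \eqref{eq:XY}, $(b,Dv)\circ X^\nu\to(b,Dv)\circ Y$ in $L^\infty_T(B^n)$. Composing with $(X^\nu)^{-1}$, we conclude that
\begin{equation}\label{eq:convT}
\|\check a^\nu-b\|_{L^\infty_T(B^n)}+\|D\check u^\nu-Dv\|_{L^1_T(B^n)}\to0\quad\text{for all }T<T^*.
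\end{equation}
If $b_0$ is relaxing, then \eqref{eq:tail} allows us to take $T=\infty$ here. This is the $B^n$ part of \eqref{eq:conv}. The $B^{n-1}$ part will follow from \eqref{eq:rate1}.

Under the assumptions of the converse statement, \eqref{eq:convT} with $b_0=a_0$ bounds $\|Dv\|_{L^1_T(B^n)}$ independently of $T<T^*$. By Proposition \ref{p:S}, $T^*=\infty$ and $a_0$ is relaxing.

\subsection{Lower order norms for all time}

Let $j_0\geq0$ be an integer to be fixed. Exponents $\ell$ and $h$ on a norm indicate that the sum is restricted to $j\leq j_0$ and to $j>j_0$, respectively. For a time interval $\mathcal I$, put
$$\cN(\mathcal I):=\|(a,u)\|_{L^\infty(\mathcal I;B^0_\omega)}+\int_{\mathcal I}\bigl(\|(a,u)\|^\ell_{B^2_\omega}+\|a\|^h_{B^0_\omega}+\|w\|^h_{B^2_\omega}\bigr).$$
Since $\|D\cV(a)\|_{B^*_\omega}\lesssim\|a\|_{B^*_\omega}$, interpolation gives
\begin{equation}\label{eq:L2}
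\|a\|_{L^2(\mathcal I;B^*_\omega)}+\|u\|_{L^2(\mathcal I;B^1_\omega)}\lesssim\cN(\mathcal I).
\end{equation}

\begin{prop}\label{p:lower}
A global solution satisfying \eqref{eq:crit} obeys $\cN(\R_+)\lesssim\|(a_0,u_0)\|_{B^0_\omega}$.
\end{prop}
\begin{proof}
Split $\R_+$ into $O(\eps^{-2})$ intervals on which $\|a\|_{L^2(B^n)}+\|Du\|_{L^1(B^n)}\leq\eps$. It suffices to prove the estimate on each of them. On intervals of length at most $1$, it follows from Proposition \ref{p:finite}. A longer interval contains a time at which $\|a\|_{B^n}\leq\eps$, and the mass equation then gives $\|a\|_{B^n}\lesssim\eps$ on all of it. In this small regime we follow \cite{D26}, with weights. We work on a bounded part $[0,t]$ of the interval, its origin being shifted to $0$.

The equations may be written in the two forms
\begin{gather}
\d_ta+\div u=f_1,\qquad\d_tu+\cA_1u+\nabla a=g_1,\label{eq:lf}\\
\d_ta+u\cdot\nabla a+a=-\div w+f_2,\qquad\d_tw+\cA_1w=-\nabla(-\Delta)^{-1}\div u+g_2,\label{eq:hf}
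\end{gather}
where $f_1=-\div(au)$, $f_2=-a\div u-\div\cR(a)$ and
\begin{align*}
g_1&=-u\cdot\nabla u+\rho^{-1}a\,\cA_\rho w+(\cA_1-\cA_\rho)u+\nabla(a-P(\rho)),\\
g_2&=-u\cdot\nabla u+(\cA_1-\rho^{-1}\cA_\rho)w-\nabla(-\Delta)^{-1}\div(au)-\d_t\cR(a).
\end{align*}
By \eqref{eq:V} and the product law,
\begin{gather*}
\|Dw\|_{B^1_\omega}\lesssim\|w\|^h_{B^2_\omega}+\|u\|_{B^1_\omega}+\|a\|_{B^*_\omega},\qquad\|(a-P(\rho),D\cR(a))\|_{B^*_\omega}\lesssim\|a\|_{B^n}\|a\|_{B^*_\omega},\\
\|(\cA_1-\cA_\rho)u\|^\ell_{B^0_\omega}\lesssim\|(\bS_1-\bS_\rho)Du\|_{B^0_\omega}\lesssim\|a\|_{B^n}\|u\|_{B^1_\omega},\\
\|\d_tD\cR(a)\|_{B^0_\omega}\lesssim\|a\|_{B^n}\|\d_ta\|_{B^0_\omega}\lesssim\|a\|_{B^n}\|u\|_{B^1_\omega}.
\end{gather*}
Hence $\|(f_1,g_1)\|^\ell_{B^0_\omega}+\|(f_2,g_2,\cR(a))\|^h_{B^0_\omega}$ is bounded by a multiple of
$$\|Du\|_{B^n}\|(a,u)\|_{B^0_\omega}+\|a\|_{B^n}\bigl(\|w\|^h_{B^2_\omega}+\|u\|_{B^1_\omega}+\|a\|_{B^*_\omega}\bigr).$$
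By \eqref{eq:L2}, the time integral of this is $O(\eps\cN)$. These constants may depend on $j_0$.

For $|\xi|\leq2^{j_0+2}$, the symbol of the semigroup of \eqref{eq:lf} is bounded by $Ce^{-ct|\xi|^2}$; see \cite[Section 3]{DX}. Setting $K:=\|(a_0,u_0)\|_{B^0_\omega}+\eps\cN$, we get
$$\|(a,u)\|^\ell_{L^\infty_t(B^0_\omega)\cap L^1_t(B^2_\omega)}\leq CK.$$
For the high frequencies, we use \eqref{eq:hf}, \eqref{eq:transport} and $u=w-\nabla(-\Delta)^{-1}a+\cR(a)$. With $C_1$ independent of $j_0$, this gives
\begin{align*}
\|a\|^h_{L^\infty_t(B^0_\omega)\cap L^1_t(B^0_\omega)}&\leq C_12^{-j_0}\|w\|^h_{L^1_t(B^2_\omega)}+CK,\\
\|w\|^h_{L^\infty_t(B^0_\omega)\cap L^1_t(B^2_\omega)}&\leq C_12^{-j_0}\bigl(\|w\|^h_{L^1_t(B^2_\omega)}+\|a\|^h_{L^1_t(B^0_\omega)}\bigr)+CK.
\end{align*}
Fix $j_0$ such that $C_12^{-j_0}\leq1/4$. As $\|u\|^h_{B^0_\omega}\lesssim\|w\|^h_{B^0_\omega}+\|a\|_{B^0_\omega}$, we obtain $\cN\lesssim K$. It remains to take $\eps$ small.
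\end{proof}

Choosing $\omega_j=2^{js}$ proves \eqref{eq:lower}.

\subsection{Rates of convergence}

Let $s=n-1-\alpha$, and let $(b,v)$ be generated by any $b_0\in\cG_M$. Since $u-v=w+\cV(a)-\cV(b)$, the difference $\da:=a-b$ satisfies
\begin{equation}\label{eq:da}
\d_t\da+u\cdot\nabla\da+\da=-\div w-\div(bw)-f,
\end{equation}
where $f=\da\div u+\div\bigl(b(\cV(a)-\cV(b))+\cR(a)-\cR(b)\bigr)$. By \eqref{eq:V},
$$\|f\|_{B^{n-1}}\lesssim\phi\,\|\da\|_{B^{n-1}},\qquad\phi:=\|(Du,a,b)\|_{B^n}.$$
The function $\phi$ is bounded in $L^1(\R_+)+L^2(\R_+)$, so that $C\int_\tau^t\phi\leq C'+(t-\tau)/2$. Therefore \eqref{eq:transport} and Gronwall's lemma yield
\begin{equation}\label{eq:da2}
\|\da(t)\|_{B^{n-1}}\lesssim e^{-t/2}\|\da(0)\|_{B^{n-1}}+\int_0^te^{(\tau-t)/2}\|w\|_{B^n}\,d\tau.
\end{equation}
Take $\omega_j=\min(2^{j(n-1)},2^{js})$. As $s+2\geq n$, we have $\|w\|_{B^n}\lesssim\|w\|^h_{B^2_\omega}+\|(a,u)\|_{B^0_\omega}$. By Proposition \ref{p:lower}, the function $\|w\|_{B^n}$ is bounded in $L^1+L^\infty$ by $C\Theta_1(a_0,u_0)$. Since $\|u-v\|_{B^n}\lesssim\|w\|_{B^n}+\|\da\|_{B^{n-1}}$, this proves \eqref{eq:rate1}.

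For \eqref{eq:rate2}, let $1/p_*=\alpha/2=1/p-1/2$. In this paragraph, ``bounded'' means bounded by the right-hand side of \eqref{eq:rate2}. Proposition \ref{p:lower} with the weight $2^{js}$ and interpolation show that
$$\|u\|^\ell_{L^p(B^n)}+\|w\|^h_{L^p(B^n)}+\|a\|^\ell_{L^{p_*}(B^{n-1})}+\|a\|^h_{L^{p_*}(B^s)}$$
is bounded. By \eqref{eq:V}, $\|\cV(a)\|^\ell_{B^n}\lesssim\|a\|^\ell_{B^{n-1}}+\|a\|^h_{B^s}$. Hence $\|w\|_{B^n}$ is bounded in $L^p+L^{p_*}$, and by \eqref{eq:da2}, $\|\da\|_{B^{n-1}}$ is bounded in $L^{p_*}\cap L^\infty$. In view of \eqref{eq:decay}, the function
$$\|w\|^h_{B^n}+\|b\|_{B^n}\|w\|_{B^n}+\phi\|\da\|_{B^{n-1}}$$
is thus bounded in $L^1+L^p$. Applying \eqref{eq:transport} to the high frequencies of \eqref{eq:da}, we deduce that $\|\da\|^h_{L^p(B^{n-1})}$ is bounded. Finally,
$$\|u-v\|_{B^n}\lesssim\|u\|^\ell_{B^n}+\|b\|_{B^s}+\|w\|^h_{B^n}+\|\da\|^h_{B^{n-1}}+\|(a,b)\|_{B^n}\|\da\|_{B^{n-1}},$$
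and each term on the right is bounded in $L^p$. This completes the proof of Theorem \ref{thm:main}.

\subsubsection*{Justification of Remark \ref{r:sharp}}
We return to the original variables, with $a_0=0$, $u_0$ fixed and $\nu$ large. By \eqref{eq:small},
$$\|a\|_{L^\infty(L^\infty)}+\|Du\|_{L^1(L^\infty)}+\|u\|^2_{L^2(L^\infty)}=O(\nu^{-1}).$$
Take a Schwartz function $\psi$, spectrally supported in an annulus, such that $\int u_0\cdot\nabla\psi\neq0$. Test the momentum equation with $\nabla\psi$ and the mass equation with $-\nu\Delta\psi$. The terms of size $\nu$ that are linear in $u$ cancel, and
$$\frac d{dt}\int(\rho u\cdot\nabla\psi-\nu a\Delta\psi)=O\bigl(\|u\|_{L^\infty}^2+\|a\|_{L^\infty}(1+\nu\|(u,Du)\|_{L^\infty})\bigr).$$
The integral of the right-hand side over $[0,1]$ is $O(\nu^{-1/2})$. At a time $t\in[0,1]$ where $\|u(t)\|_{L^\infty}=O(\nu^{-1/2})$, we get $-\nu\int a(t)\Delta\psi=\int u_0\cdot\nabla\psi+O(\nu^{-1/2})$. This gives the lower bound.

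\section{The limit system with large data}

This section contains the proof of Theorem \ref{thm:limit}.

\subsection{The case of a constant shear viscosity}

Here $v$ is the gradient field with divergence $\theta:=P(q)/(2\mu+\lambda(q))$. Along the flow, the density thus solves
\begin{equation}\label{eq:bode}
\d_t\bar b=-F(\bar b),\qquad F(z):=\frac{(1+z)P(1+z)}{2\mu+\lambda(1+z)}=z+O(z^2).
\end{equation}
This equation was used in \cite{D26} to discuss large data for constant viscosities. What we need in addition is a time-integrable bound for $Dv$ in Eulerian variables.

If $P$ has a zero other than $1$ in $[\inf q_0,\sup q_0]$, then $q_0$ takes that value, and some particle keeps it forever. By \eqref{eq:decay}, $b_0$ is not relaxing.

Conversely, let $\cJ$ be as in the statement, and let constants depend on $\cJ$ and on a bound for $\|b_0\|_{B^n}$. We have $F(z)/z\geq c>0$ for $1+z\in\cJ$. So $q$ stays in $\cJ$, and $\|b(t)\|_{L^\infty}\leq Ce^{-ct}$. Tame product and composition estimates give
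\begin{equation}\label{eq:tame}
\|F(z)-z\|_{B^n}\leq C\|z\|_{L^\infty}\|z\|_{B^n}\quad\text{if $1+z$ takes its values in $\cJ$.}
\end{equation}
With \eqref{eq:bode}, this implies that $\bar b$ and $\bar\theta=\theta\circ Y$ are bounded by $Ce^{-t}$ in $B^n$.

To control $W(t):=\int_0^t\|Dv\|_{L^\infty}$, we adapt Vishik's logarithmic estimate \cite{Vishik} to a flow that does not preserve volume. The Lipschitz constants and Jacobians of $Y^{\pm1}$ are at most $e^{CW}$. Apply Bernstein's inequalities to $(\ddk\bar\theta)\circ Y^{-1}$, using its $L^2$ norm if $j\leq k$ and its Lipschitz norm if $j>k$. Together with the trivial $L^\infty$ bound, this gives
$$\|\ddj((\ddk\bar\theta)\circ Y^{-1})\|_{L^\infty}\leq C\min\bigl(1,e^{CW}2^{-|j-k|}\bigr)2^{kn}\|\ddk\bar\theta\|_{L^2}.$$
Summing over $j$ and $k$, we get
$$W'\leq C\sum_j\|\ddj\theta\|_{L^\infty}\leq C(1+W)\|\bar\theta\|_{B^n}\leq Ce^{-t}(1+W).$$
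Hence $W\leq C$ on $[0,T^*)$. We now go back to $\d_tb+v\cdot\nabla b+b=b-F(b)$ and use
$$\sum_j2^{jn}\|[v\cdot\nabla,\ddj]b\|_{L^2}\leq C\bigl(\|Dv\|_{L^\infty}\|b\|_{B^n}+\|b\|_{L^\infty}\|Dv\|_{B^n}\bigr).$$
This inequality follows from Bony's decomposition: the second term bounds the paraproduct $T_{\nabla b}v$, and the first one bounds all the other parts, since $n>0$. As $\|Dv\|_{B^n}\leq C\|b\|_{B^n}$, \eqref{eq:tame} and Gronwall's lemma give
$$\|b(t)\|_{B^n}\leq\|b_0\|_{B^n}\exp\Bigl(-t+CW(t)+C\int_0^t\|b\|_{L^\infty}\Bigr)\leq Ce^{-t}.$$
Thus $\int_0^{T^*}\|Dv\|_{B^n}\leq C$, and Proposition \ref{p:S} completes the proof of item (1).

\subsection{Breakdown for a variable shear viscosity}

We surround a core of density of order one with a very dense shell. The shell expands quickly, while the volume of the core is bounded as long as the density at its center is positive. These two facts will be incompatible.

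\subsubsection*{Step 1: Radial solutions}
Consider the laws \eqref{eq:power} and smooth radial data. By uniqueness, the solution is radial. Let $r(t,y)$ be the distance to the origin of the particle that starts at distance $y$. We regard $q$, $\pi:=q^\beta$ and $\Omega:=\d_tr/r$ as functions of $(t,y)$. Note that $2\mu+\lambda=\pi$, $2\mu=\pi/\beta$ and $\d_t\pi=-\beta\pi\div v$. The radial stress $\Sigma$ and the balance of forces are thus given, for $y>0$, by
$$\beta\Sigma=-\d_t\pi-(d-1)\Omega\pi-\beta P(q),\qquad\beta\d_y\Sigma=-(d-1)\pi\,\d_y\Omega.$$
Since $\Omega$ is $\cC^1$ in $y>0$, so is $\Sigma$. The first relation is then an ordinary differential equation for $\pi$ with $\cC^1$ dependence on $y$. Hence $\pi$ is $\cC^1$ in $y$, and differentiation gives
$$\d_t\d_y\pi=-\bigl((d-1)\Omega+q^{\gamma-\beta}\bigr)\d_y\pi.$$
The cancellation of $\d_y\Omega$ reflects the Bresch-Desjardins relation $\lambda=2(\rho\mu'-\mu)$ of \cite{BD}. Together with the conservation of mass, we obtain
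\begin{equation}\label{eq:rad}
\d_y\pi=E\Bigl(\frac yr\Bigr)^{d-1}\pi_0',\qquad\d_y(r^d)=d\,y^{d-1}\Bigl(\frac{\pi_0}\pi\Bigr)^{1/\beta},\qquad E:=\exp\Bigl(-\int_0^tq^{\gamma-\beta}\Bigr).
\end{equation}
For large $N$, set $L_1=[1,1+1/N]$ and $L_2=[2,2+1/N]$. Choose a smooth $\pi_0=q_0^\beta$ which equals $1+y^2$ on $[0,1]$, $N^\beta$ on $[1+1/N,2]$ and $1$ on $[2+1/N,\infty)$, and which is monotone on $L_1$ and on $L_2$. By \eqref{eq:rad}, $\pi(t,\cdot)$ has the same monotonicity as $\pi_0$, and equals $1$ beyond $L_2$. Between $L_1$ and $L_2$, the density is constant, equal to its maximum $q_*(t)$.

\subsubsection*{Step 2: The core has bounded volume}
Suppose that $E\geq1/2$ on $[0,1]$ at some time $t<T^*$. Since $\pi(t,0)>0$ and $r$ increases with $y$, \eqref{eq:rad} gives $\pi\geq r^{1-d}y^{d+1}/(d+1)$ on $(0,1]$. Hence
$$r^{-(d-1)/\beta}\,\d_y(r^d)\leq C(d,\beta)\,y^{d-1-(d+1)/\beta}.$$
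The right-hand side is integrable near $0$ because $\beta>1+1/d$. Therefore
\begin{equation}\label{eq:core}
r(t,1)\leq R_0,\quad\text{with }R_0=R_0(d,\beta).
\end{equation}

\subsubsection*{Step 3: Bounds on the time scale of the shell}
Put $\vartheta=\beta-1+1/d$ and $\kappa=(\gamma-\beta)/\vartheta$. Fix $\tau>0$ such that
\begin{equation}\label{eq:tau}
(1+\kappa\beta\tau/\gamma)^{1/(d(\gamma-\beta))}>R_0.
\end{equation}
We claim that $T^*\leq t_N:=\tau N^{\beta-\gamma}$ for large $N$. Assume the contrary. Let $[0,t']\subset[0,t_N]$ be the largest interval on which
\begin{equation}\label{eq:boot}
q_*\leq2N\quad\text{and}\quad r(t,1)\geq1/2.
\end{equation}
We work on $[0,t']$ and omit the time variable. The constants $c,C>0$ are independent of $N$. We have $c\leq E\leq1$.

On $[0,1]$, the second equation of \eqref{eq:rad} gives $r(1)^d\leq(2/\pi(0))^{1/\beta}$ and $(y/r)^d\leq\pi(1)^{1/\beta}$. Thus $\pi(0)\leq C$, and the first equation yields $\pi(1)\leq C+\pi(1)^{(d-1)/(d\beta)}$. So $\pi\leq C$ on $[0,1]$. It follows that $E\geq e^{-Ct_N}\geq1/2$ there for large $N$, and \eqref{eq:core} holds.

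Let $R=r(2+1/N)$. Integrate the first equation of \eqref{eq:rad} from $0$ if $y\in[1,2]$, and from $2+1/N$ if $y\in L_2$. In both cases we find $\pi\geq cR^{1-d}\pi_0$. The second equation then gives $R^d\leq R_0^d+CR^{(d-1)/\beta}$, whence $R\leq C$. Consequently, $\pi\geq c\pi_0$ on $[1,2+1/N]$. In particular, $q_*\geq cN$, and $r$ varies by $O(1/N)$ on $L_1$ and on $L_2$.

\subsubsection*{Step 4: Expansion of the shell}
We write $A\sim B$ if $A/B\to1$ as $N\to\infty$, uniformly on $[0,t']$. Let $\xi_1=r(1)$, $\xi_2=r(2)/2$ and $I_i=\int_{L_i}E|\pi_0'|\,dy$. Across $L_i$, the density goes monotonically between $q_*\geq cN$ and a bounded value. By \eqref{eq:rad} and Step 3,
\begin{align*}
I_i&=\int_{L_i}\Bigl(\frac ry\Bigr)^{d-1}|\d_y\pi|\,dy\sim\xi_i^{d-1}q_*^\beta,\\
-\frac{dI_i}{dt}&=\int_{L_i}\Bigl(\frac ry\Bigr)^{d-1}q^{\gamma-\beta}|\d_y\pi|\,dy\sim\frac\beta\gamma\,\xi_i^{d-1}q_*^\gamma.
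\end{align*}
Hence
\begin{equation}\label{eq:logI}
\frac d{dt}\log I_i\sim-\frac\beta\gamma\,q_*^{\gamma-\beta},\qquad i=1,2.
\end{equation}
Since $I_i(0)\sim N^\beta$ and $\int_0^{t'}q_*^{\gamma-\beta}\leq C$, we deduce that $I_1\sim I_2$, and thus $\xi_1\sim\xi_2$. The conservation of the mass of the shell reads
$$r(2)^d-r(1+1/N)^d=\bigl(2^d-(1+1/N)^d\bigr)N/q_*.$$
It follows that $\xi_1^d\sim N/q_*$. So $U:=N^{-\beta}I_1$ satisfies
$$U\sim(q_*/N)^{\vartheta}\sim\xi_1^{-d\vartheta}.$$
As $U\leq1$, both inequalities in \eqref{eq:boot} are strict for large $N$, and therefore $t'=t_N$. Now \eqref{eq:logI} becomes $\frac d{dt}U^{-\kappa}\sim\frac{\kappa\beta}\gamma N^{\gamma-\beta}$. Thus $U(t_N)^{-\kappa}\to1+\kappa\beta\tau/\gamma$, and $r(t_N,1)$ tends to the left-hand side of \eqref{eq:tau}. This contradicts \eqref{eq:core}. Hence $T^*\leq\tau N^{\beta-\gamma}$ for all large $N$, which completes the proof of Theorem \ref{thm:limit}.

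\end{document}
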